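# Poisson level statistics of the quantum three-rotor problem at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum three-rotor problem describes three particles on a circle with pairwise cosine attraction of dimensionless strength $\tilde g$. Numerical studies find Poisson level spacings in its high-energy regular regime at strong coupling, but free-rotor-like spacings at weak coupling. We prove that the high-lying spectrum is locally Poissonian at every nonzero coupling. For each fixed $\tilde g>0$, the ratios of any number of consecutive spacings in the identity representation have the same limiting joint law as in a Poisson process. In particular, the mean gap ratio tends to $2\log2-1$. No parameter is averaged over and no coupling is exceptional. For levels near energy $X$, the convergence is uniform in $0<\tilde g\le X^{1/2}(\log X)^{0.84}$. The result extends to all six irreducible representations, once doublets in the two-dimensional ones are counted once. We also find the scale of the spacings. It is log-normal at fixed coupling and reaches the mean spacing when $\tilde g^2\approx X(\log X)^{\log2}$. The proof reduces the spectrum to norms and angles of Eisenstein integers and extracts independence from their small prime factors.

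## 1 Introduction

Energy level spacings are among the main tools for telling regular from chaotic quantum dynamics. Once symmetries are removed, they are expected to follow Poisson statistics in the former case [1] and random matrix statistics in the latter [2]. Proofs are scarce even on the regular side. Poissonian pair correlation is known for flat tori [3, 4], tori with flux [5], three-dimensional boxes [6] and the integrable three-particle Sutherland model [7]. These results do not determine the spacings, which involve correlations of all orders. Full Poisson limits are known for lattice points near rough random curves [8], and Kurlberg and Lester [9] obtained one for the angles of lattice points on a typical circle. We know of no published proof of a Poisson law for the spacings, or their ratios, of an explicit nonrandom Schrödinger operator on a torus.

Here we consider the three-rotor system, whose classical motion passes from order to chaos and back with increasing energy. Krishnaswami and Senapati [10] diagonalized its Hamiltonian numerically in the identity representation of the symmetry group $S_3\times\mathbb Z_2$. At strong coupling they found Poisson spacings in regular energy windows and Wigner-Dyson spacings in chaotic ones. At weak coupling and high energy they found histograms resembling those of the highly degenerate free rotors. They left spacing ratios and the other representations for future work.

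In this paper, we show that the Poisson and free-rotor regimes at high energy have the same local statistics and differ only in scale. The results are stated in Section 2. In Section 3, we find how the interaction splits each free-rotor level into a multiplet. The construction is a version of the perturbation theory of nonresonant plane waves [11], adapted to couplings that may grow with energy. In Section 4, we show that a typical multiplet is internally Poissonian. This is an averaged Eisenstein analogue of the theorem of Kurlberg and Lester. It uses their random model, which we reach by a short resampling argument.

At larger coupling, many multiplets overlap, and one must show that they behave independently. This is done in Section 5. The guiding idea is that a function with a short description cannot correlate with the small prime factors of many neighboring integers. It is related in spirit to Tao's entropy decrement argument [12]. Section 6 assembles the proofs and Section 7 discusses their scope. A correlation estimate for free-rotor degeneracies is derived in Appendix A.

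## 2 Formulation

### 2.1 Hamiltonian and symmetries

As in [10], the relative Hamiltonian acts on $2\pi$-periodic functions of two angles:
$$
\hat H=-(\partial_1^2-\partial_1\partial_2+\partial_2^2)+\tilde g\,[3-\cos\varphi_1-\cos\varphi_2-\cos(\varphi_1+\varphi_2)].
$$
Let $\omega=e^{2\pi i/3}$. Label the Fourier mode $(k_1,k_2)$ by the Eisenstein integer $k=k_1+k_2\omega$, viewed as a plane vector. Define $\mathbf x\in\mathbb R^2$ by $k_1\varphi_1+k_2\varphi_2=k\cdot\mathbf x$. Then
$$
\hat H=-\Delta+3\tilde g-\tilde gW,\qquad W=\tfrac12\sum_{u^6=1}e^{iu\cdot\mathbf x}.\tag{1}
$$
The group $S_3\times\mathbb Z_2$ acts through the twelve rotations and reflections of the lattice $\mathbb Z[\omega]$.

Fix an irreducible representation, of dimension $d=1$ or $2$. List the eigenvalues in its isotypic subspace with multiplicity and retain every $d^2$-th one. This gives levels $E_1\le E_2\le\cdots$ with spacings $s_i=E_{i+1}-E_i$. For $d=1$, and in particular for the identity representation, this is the whole purified spectrum. For $d=2$, one factor of two removes the exact degeneracy and the other removes the doublets that appear in Section 3.

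### 2.2 Statement of results

We consider levels in $[X,2X]$ as $X\to\infty$. Their mean density is $\rho=\pi/(6\sqrt3)$. Put
$$
\lambda=\tilde g^2/X,\qquad L=\log\log X .
$$
The coupling may be fixed or may vary with $X$, subject only to
$$
0<\lambda\le(\log X)^{1+\log2-\epsilon}\tag{2}
$$
for some fixed $0<\epsilon<1$. Distributions refer to an index $i$ chosen uniformly among those with $E_i\in[X,2X]$.

**Result 1 (Poisson spacing ratios).** *Assume (2). For every fixed $m\ge2$, the vector*
$$
\frac{(s_i,\dots,s_{i+m-1})}{s_i+\dots+s_{i+m-1}}
$$
*converges in distribution to the uniform law on the simplex, which is its law for independent exponential spacings. In particular, this holds for every fixed $\tilde g>0$.*

Consequently, the ratio of order $q$, $r=(E_{i+2q}-E_{i+q})/(E_{i+q}-E_i)$, has limiting density
$$
\frac{(2q-1)!}{(q-1)!^2}\,\frac{r^{q-1}}{(1+r)^{2q}} .
$$
For $q=1$, the mean of the gap ratio $\min(r,1/r)$ of [13] tends to $2\log2-1$.

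The second result supplies the scale that these ratios do not see. Let $\Phi$ be the standard normal distribution function.

**Result 2 (scale of the spacings).**

*(a) For fixed $\tilde g>0$, the variable $(\log_2(Xs_i)+L)/\sqrt L$ converges in distribution to a standard normal.*

*(b) Assume (2), suppose that $(\log_2\lambda-L)/\sqrt L\to z\in[-\infty,\infty]$, and put $\vartheta=\Phi(z)$. Then the law of $\rho s_i$ converges to*
$$
(1-\vartheta)\,\delta_0+\vartheta^2e^{-\vartheta s}\,ds .\tag{3}
$$
*If $\vartheta=1$, for instance if $\tilde g^2=X\log X$, any fixed number of consecutive spacings $\rho s_i,\rho s_{i+1},\dots$ converge to independent unit exponentials.*

### 2.3 Conventions

By passing to subsequences, we may assume throughout that $z$ exists. We call a set of $o(X)$ levels, ideals or integers *negligible*. Inserting or deleting $\delta X$ levels changes the distribution of $m$ consecutive spacings by $O(m\delta)$ in total variation.

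We fix a small $\kappa>0$, put $I_\kappa=[\kappa,\frac12-\kappa]$, and let $\kappa\to0$ at the very end. Implied constants may depend on $\kappa$, $\epsilon$ and fixed test functions.

## 3 Splitting of the free-rotor levels

For an ideal $\mathfrak a=(k)$ of $\mathbb Z[\omega]$, define the norm and angle
$$
N\mathfrak a=|k|^2,\qquad \psi(\mathfrak a)=\frac{\arg k^6}{2\pi}\in\mathbb R/\mathbb Z .
$$
The angle is additive under multiplication, is odd under conjugation, and distinguishes ideals of equal norm. Symmetry orbits of length twelve correspond to ideals with $0<\psi<\frac12$.

We call the ideals of norm $n$ the *multiplet* $n$. Their number is $R(n)=\sum_{j\mid n}\chi(j)$, where $\chi$ is the nontrivial character modulo 3. To an ideal with $0<\psi<\frac12$ we attach the *model level*
$$
\mathcal E(\mathfrak a)=N\mathfrak a+\frac{\tilde g^2}{N\mathfrak a}\,f(\psi(\mathfrak a)),\qquad f(\psi)=\frac{9}{8\cos^2\pi\psi}.\tag{4}
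$$

**Claim 1.** *With negligibly many exceptions, the ideals with $X<N\mathfrak a\le2X$ and $\psi\in I_\kappa$ can be assigned to distinct levels $E_i$ so that*
$$
|E_i-3\tilde g-\mathcal E(\mathfrak a)|\le\lambda X^{-1/5}.
$$
*At most $4\kappa\rho X+o(X)$ levels in $[X,2X]$ remain unassigned.*

We prove this in two steps.

### 3.1 Approximate eigenfunctions

Let $k$ generate one of these ideals or its conjugate, and put $\mathcal D=2k\cdot\nabla-i\Delta$. For $\Psi_k=e^{ik\cdot\mathbf x+iS}$, equation (1) gives
$$
(\hat H-3\tilde g-|k|^2)\Psi_k=(\mathcal DS+\nabla S\cdot\nabla S-\tilde gW)\Psi_k .
$$
We take $S=S_1+S_2$, where $S_1,S_2$ are the trigonometric polynomials of zero mean solving
$$
\mathcal DS_1=\tilde gW,\qquad \mathcal DS_2=E^{(2)}-\nabla S_1\cdot\nabla S_1 ,
$$
and $E^{(2)}$ is the mean of $\nabla S_1\cdot\nabla S_1$.

The frequencies $\nu$ that occur are units or sums of two units, so they point along multiples of $30^\circ$. Since $\psi\in I_\kappa$, the eigenvalues $i(2k\cdot\nu+|\nu|^2)$ of $\mathcal D$ have modulus $\gg\sqrt X$. Thus $S_1$ and its derivatives are $O(\tilde gX^{-1/2})$, while $S_2$ and its derivatives are $O(\tilde g^2X^{-3/2})$. Explicitly,
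$$
S_1=\frac{\tilde g}{2}\sum_u\frac{e^{iu\cdot\mathbf x}}{i(2k\cdot u+1)},\qquad
E^{(2)}=\frac{\tilde g^2}{4}\sum_u\frac1{4(k\cdot u)^2-1}=\frac{\tilde g^2f(\psi)}{|k|^2}+O(\lambda/X).
$$
The last step uses $\sum_{j=0}^2\sec^2(\theta+2\pi j/3)=9\sec^23\theta$.

Pairing $u$ with $-u$ shows that $\operatorname{Im}S_1=O(\tilde g/X)$. The terms left uncancelled are $2\nabla S_1\cdot\nabla S_2+\nabla S_2\cdot\nabla S_2=O(\tilde g^3/X^2)$. As $\tilde g\le X^{1/2+o(1)}$, we obtain, with normalized measure on the torus,
$$
|\Psi_k|=1+O(X^{-1/2+o(1)}),\qquad \|(\hat H-3\tilde g-\mathcal E(\mathfrak a))\Psi_k\|\le\lambda X^{-1/2+o(1)}.\tag{5}
$$

### 3.2 Matching with the true spectrum

Discard $k$ if some $k'\ne k$ has both $|k-k'|$ and $\big||k|^2-|k'|^2\big|$ at most $X^{1/10}$. Each of the $O(X^{1/5})$ values of $k'-k$ confines $k$ to a strip containing $O(X^{3/5})$ lattice points, so the discarded set is negligible. Two remaining vectors whose model levels differ by at most one are more than $X^{1/10}$ apart. One integration by parts then gives $\langle\Psi_k,\Psi_{k'}\rangle=O(X^{-1/10+o(1)})$.

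By the divisor bound, a unit interval contains at most $X^{o(1)}$ model levels. Break the ordered model levels into chains at every gap exceeding $\lambda X^{-1/4}$. Each chain has $N\le X^{o(1)}$ members and lies in an interval $[E_c-\Gamma,E_c+\Gamma]$ whose endpoints are members, with $\Gamma\le\lambda X^{-1/4+o(1)}$.

The $12N$ functions $\Psi_k$ of a chain have Gram matrix $1+O(X^{-1/10+o(1)})$ in operator norm, and the symmetry group permutes them freely. Their span therefore meets our isotypic subspace in dimension $d^2N$. On this span, (5) gives
$$
\|(\hat H-3\tilde g-E_c)\Psi\|\le\big(\Gamma+o(\lambda X^{-1/4})\big)\|\Psi\| .
$$
By the spectral theorem, at least $d^2N$ eigenvalues lie within this distance of $E_c+3\tilde g$. Hence so do at least $N$ of the $E_i$. These intervals are disjoint for different chains, which gives the assignment.

Finally, the interaction moves each ordered eigenvalue by $O(\tilde g)$. So $[X,2X]$ contains $\rho X+O(\tilde g+\sqrt X)$ levels, while the number of ideals considered is $(1-4\kappa)\rho X+o(X)$. This proves Claim 1. ∎

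## 4 Statistics within a multiplet

We use two classical facts. The number of ideals of norm at most $Y$ is $c_0Y+O(\sqrt Y)$, where $c_0=2\rho$. Moreover, uniformly in arcs $I\subset\mathbb R/\mathbb Z$, prime ideals satisfy Hecke's equidistribution theorem in the form
$$
\#\{\mathfrak p:N\mathfrak p\le Y,\ \psi(\mathfrak p)\in I\}=|I|\operatorname{Li}(Y)+O\big(Ye^{-c\sqrt{\log Y}}\big)\tag{6}
$$
(see [14], or [15, Ch. 5] for the underlying zero-free region). In this section, probabilities refer to an ideal chosen uniformly among those with norm in $(X,2X]$.

### 4.1 Typical multiplets

Put
$$
P=e^{L^4},\qquad y=X^{1/L^2},\qquad y_0=\exp\big((\log X)^{\epsilon/4}\big),\qquad J=\lfloor\epsilon L/10\rfloor .
$$
Choose a prime $\Lambda\in[e^{10L},2e^{10L}]$. Choose an integer $B=B(\epsilon)$ so large that, for large $X$,
$$
B^{J/2}\ge e^{13L}\qquad\text{and}\qquad \eta:=e^{-L/(4B)}\ge2^{-J/2}.
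$$
Round the angle of each prime ideal to a nearest point of $\mathbb T_\Lambda=\Lambda^{-1}\mathbb Z/\mathbb Z$, giving opposite values to conjugate split primes. Extending additively defines the *rounded angle* $\hat\psi(\mathfrak a)$. Let $w(\mathfrak a)$ be the number of split prime ideals with norm in $(P,y]$ that divide $\mathfrak a$.

We call a multiplet $n\in(X,2X]$ *typical* if the following hold.

**(i)** We have $n=n_0p_1\cdots p_K$, where $P<p_1<\dots<p_K$ are split primes and $n_0$ has no prime factor above $P$.

**(ii)** We have $|w-L|\le L^{2/3}$ and $p_{2J}\le y_0$. An ideal of norm $n$ has at most $L^{1/4}$ prime factors, with multiplicity, besides those counted by $w$.

**(iii)** Distinct ideals of norm $n_0$ have angles at least $(\log X)^{-1/2}$ apart.

**(iv)** The rounded angles $\pm a_1,\dots,\pm a_J$ of the primes above $p_1,\dots,p_J$ satisfy
$$
\max_{0<j<\Lambda}\ \prod_{i\le J}|\cos2\pi ja_i|\le\eta^2 .\tag{7}
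$$

**Claim 2.** *Atypical multiplets contain negligibly many ideals, and $(\log_2R(n)-L)/\sqrt L$ is asymptotically standard normal.*

**Proof.** Condition (i) fails only if $p^2\mid n$ for some $p>P$, which has probability $O(1/P)$.

For (ii), the sum of $1/N\mathfrak p$ over the primes counted by $w$ is $L_1=L+O(\log L)$. Counting multiples of ideals shows that the $j$-th factorial moment of $w$ is $L_1^j+O(L^j/P)$. Up to this error, these are the moments of a Poisson variable, so $(w-L)/\sqrt L$ is asymptotically normal. This is the Erdős–Kac theorem in the present setting. In the same way, the number of prime factors in $(P,y_0]$ is concentrated near $\epsilon L/4>2J$. The mean number of prime factors not counted by $w$ is $O(\log L)$. This gives (ii). It also gives the normal law, since $2^w\le R(n)\le2^{w+L^{1/4}}$ under (i) and (ii).

Suppose (i) and (ii) hold but (iii) fails, and put $\delta=(\log X)^{-1/2}$. Cancelling the common factor of two offending ideals leaves a conjugate pair $\mathfrak d,\bar{\mathfrak d}$ with $N\mathfrak d\le e^{L^5}$ and $0<\|2\psi(\mathfrak d)\|<\delta$. There are $O(\delta Y)$ such ideals of norm at most $Y$. Indeed, their generators lie within $O(\delta\sqrt Y)$ of a mirror line but not on it, hence on $O(\delta\sqrt Y)$ parallel lattice rows. Every ideal of norm $n$ is divisible by one of the at most $2^{L^{1/4}}$ ideals of norm $N\mathfrak d$. Summing $1/N\mathfrak d$, the probability of failure is $O(2^{L^{1/4}}\delta L^5)=o(1)$.

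For (iv), and for later use, we resample the large primes. Cut $(P,\infty)$ into intervals with endpoint ratio $1+L^{-3}$. The *type* of an ideal satisfying (i) consists of its factor $\mathfrak b$ of norm $n_0$ and the intervals containing $p_1,\dots,p_K$. Call a type *regular* if:

- these intervals are distinct;
- all ideals of the type have norm in $(X,2X]$;
- $|K-L|\le2L^{2/3}$, $R(n_0)\le2^{L^{1/4}}$, and (iii) holds.

Two prime factors share an interval with probability $O(L^{-2})$. Within a type with $K\le2L$, the norm varies by a factor $1+O(L^{-2})$. So all but negligibly many ideals have a regular type.

The ideals of a regular type are the products $\mathfrak b\mathfrak p_1\cdots\mathfrak p_K$ in which each $\mathfrak p_i$ ranges freely over the split primes of its interval. Thus the angles $\psi(\mathfrak p_i)$ are independent within a type. By (6), their distribution functions are within $O(e^{-cL^2})$ of the uniform one.

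In particular, $(a_1,\dots,a_J)$ is within $o(1)$ of uniform in total variation. For uniform $a\in\mathbb T_\Lambda$ and $0<j<\Lambda$, the mean of $\cos^{2B}(2\pi ja)$ is $\binom{2B}{B}4^{-B}\le B^{-1/2}$. By Markov's inequality, (7) fails with probability at most $\Lambda\eta^{-4B}B^{-J/2}+o(1)=o(1)$. ∎

### 4.2 Poisson law for the angles

Note that $R=R(n_0)2^K$ depends only on the type.

**Claim 3.** *Let $\mathfrak a$ be uniform in a regular type, and let $\mathfrak a'$ range over the other ideals of the same norm. Uniformly in the type:*

*(a) The angle $\psi(\mathfrak a)$ is asymptotically uniform. Conditionally on $\psi(\mathfrak a)\in I_\kappa$, the points $R\,(\psi(\mathfrak a')-\psi(\mathfrak a))$ converge to a unit Poisson process.*

*(b) For $e^{-2L}\le\delta<(\log X)^{-1/2}$, the probability that some $\psi(\mathfrak a')$ lies within $\delta$ of $\psi(\mathfrak a)$ is $O(R\delta)$.*

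**Proof.** We may couple the $\psi(\mathfrak p_i)$ to independent uniform variables $U_i$ with error $O(e^{-cL^2})$. This is invisible on the scales in question. The angle differences become
$$
\psi(\mathfrak b')-\psi(\mathfrak b)-2\,v\cdot U,\qquad N\mathfrak b'=n_0,\quad v\in\{0,1\}^K,
$$
and $\psi(\mathfrak a)$ becomes $\psi(\mathfrak b)+\sum U_i$. By (iii), the differences with $v=0$ are at least $(\log X)^{-1/2}$, which is much larger than $1/R$. Each of the others is uniform, which proves (b).

For (a), consider a mixed factorial moment of order $j$ of the counts in disjoint intervals, restricted to the event $\psi(\mathfrak a)\in I_\kappa$. It is a sum over $j$-tuples of distinct pairs $(\mathfrak b',v)$ with $v\neq0$. Each term is the probability that $j$ points fall in given arcs of length $O(1/R)$. Tuples with a repeated $v$ contribute nothing, by (iii).

If the $j$ vectors and $(1,\dots,1)$ are linearly independent, the $j$ points and $\psi(\mathfrak a)$ are independent and uniform. A subspace of dimension $i$ contains at most $2^i$ vectors of a discrete cube [16]. So all but a fraction $O(2^{-K})$ of the tuples are of this kind, and they produce the Poisson moment. The other tuples of rank $j$ contribute $O(2^{-K})$.

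There remain tuples of distinct nonzero vectors of rank $i<j$. Each has probability $O(R^{-i})$. Choose a basis $v_1,\dots,v_i$ among the vectors. By Cramer's rule, the coefficients expressing the others in this basis have only $O_j(1)$ possibilities.

Take one of the others, $v=\sum\alpha_lv_l$. The form $\alpha$ cannot map all of $\{0,1\}^i$ into $\{0,1\}$, since $v$ would then be zero or equal to some $v_l$. Hence, in each of the $K$ coordinates, at least one pattern of entries of $v_1,\dots,v_i$ is forbidden. There are thus $O((1-2^{-j})^K2^{iK})$ such tuples of vectors. Their total contribution is $O(R(n_0)^j(1-2^{-j})^K)=o(1)$. The method of moments completes the proof. ∎

## 5 Overlapping multiplets

The model levels of a multiplet with $\psi\in I_\kappa$ are spread over a width of order $\lambda$. Put $M=\exp(L^{1/3})$. We call a typical multiplet *dense* if $R(n)\ge\lambda M$ and *sparse* if $R(n)\le\lambda/M$. By Claim 2, the sparse and dense multiplets contain fractions $\vartheta+o(1)$ and $1-\vartheta+o(1)$ of the ideals. The following statement is proved in Appendix A.

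**Claim 4.** *(a) For $0<|h|\le(\log X)^2$, the sum of $R(n)R(n+h)$ over pairs of typical multiplets is $O(X\sum_{j\mid h}1/j)$.*

*(b) If $\vartheta>0$ and $H\asymp\lambda$ is an integer, then*
$$
\frac1H\sum_{\substack{t-H<n\le t\\ n\ \mathrm{sparse}}}R(n)\longrightarrow\vartheta c_0
$$
*in mean over integers $t\in(X,2X]$.*

For the rest of this section we assume $\vartheta>0$, so that $\lambda\ge(\log X)^{\log2-o(1)}$. Let $\mathcal E_*$ be the sequence of model levels of sparse multiplets with $\psi\in I_\kappa$. By Claims 2 and 3, it has $(\rho_*+o(1))X$ members, where $\rho_*=\vartheta\rho(1-4\kappa)$.

**Claim 5.** *For $t$ uniform in $[X,2X]$, the point process $\mathcal E_*-t$ converges to a Poisson process of intensity $\rho_*$.*

### 5.1 Reduction to short windows

Fix a smooth, compactly supported $\phi:\mathbb R\to[0,1]$ with $\phi_0=\int\phi>0$. Up to $o(1)$ in total variation, we may write $t=t_0+\tau$. Here $t_0$ is a uniform integer in $(X,2X]$ and $\tau$ is uniform in $[0,\ell]$, with $\ell=\lambda/L$. Brackets $\langle\cdot\rangle$ denote the average over $\tau$ at fixed $t_0$.

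Let $\hat\lambda$ be $\tilde g^2/t_0$ rounded to a multiple of $1/\Lambda$. Let $\mathcal S$ be the set of sparse multiplets $n=t_0-h$ with $h/\hat\lambda\in f(I_\kappa)$. For $n\in\mathcal S$, define
$$
Z_n(\tau)=\sum_{\substack{N\mathfrak a=n\\0<\hat\psi(\mathfrak a)<1/2}}\phi\big(\hat\lambda f(\hat\psi(\mathfrak a))-h-\tau\big),\qquad Y_n=\min(Z_n,1),
$$
$$
\mu_n=\frac{\phi_0R(n)}{\hat\lambda}\,\varrho(h/\hat\lambda),
$$
where $\varrho$ is the derivative of the inverse of $f$ on $(0,\frac12)$.

Rounding moves each relevant level by $O(\lambda L/\Lambda)=o(1)$. Replacing the condition $\psi\in I_\kappa$ by $n\in\mathcal S$ affects only levels with angle within $O(1/L)$ of an endpoint of $I_\kappa$, and these are negligible. By Claim 3(b), so are the sparse levels lying within $O(1)$ of another level of their own multiplet. A negligible set contributes $o(1)$ to the mean number of levels near $t$. Hence, for $0\le x\le1$, we have in mean
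$$
\prod_{E\in\mathcal E_*}\big(1-x\phi(E-t)\big)-\prod_{n\in\mathcal S}(1-xY_n)\to0,\qquad \sum_{n\in\mathcal S}\langle Z_n-Y_n\rangle\to0 .\tag{8}
$$

Approximating $\varrho$ by step functions and using Claim 4(b), we also get
$$
\sum_{n\in\mathcal S}\mu_n\to\phi_0\vartheta c_0|I_\kappa|=\rho_*\phi_0\quad\text{in probability},\qquad \max_n\mu_n\ll1/M .\tag{9}
$$
Since $\mu_n\gg2^{L-L^{2/3}}/\lambda$, conditions (2) and (9) imply that, outside a negligible set of $t_0$,
$$
|\mathcal S|\le D:=(\log X)^{1-\epsilon/2}.\tag{10}
$$

### 5.2 Multiplets as samplers

The rounded angles of a typical multiplet form a union of translates of the cube
$$
\Big\{\sum_{i\le J}\pm a_i+\sum_{i\le J}\pm b_i\Big\},
$$
where $\pm a_i$ and $\pm b_i$ are the rounded angles belonging to $p_1,\dots,p_{2J}$. Let $F:\mathbb T_\Lambda\to[0,1]$ have mean $\bar F$. Call $(a,b)\in\mathbb T_\Lambda^{2J}$ *biased* for $F$ if $a$ satisfies (7) and the average of $F$ over some translate of the cube differs from $\bar F$ by more than $2\eta$.

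**Claim 6.** *There is $c_1=c_1(\epsilon)>0$ such that, for every $F$, the fraction of biased pairs is at most $e^{-c_1L^2}$.*

**Proof.** Fix $a$ satisfying (7), and let $F_1(v)$ be the average of $F(v+\sum\pm a_i)-\bar F$ over the signs. By Parseval's identity and (7), the mean square of $F_1$ is at most $\eta^4$. So the set $\mathcal B=\{|F_1|>\eta\}$ has density at most $\eta^2$.

Suppose the translate by $v$ witnesses a bias. Since $|F_1|\le1$, more than $\eta2^J$ sign vectors $\sigma$ satisfy $v+\sigma\cdot b\in\mathcal B$. Put $j=\lfloor J/2\rfloor$. A subspace of $\mathbb F_\Lambda^J$ of dimension less than $j$ contains at most $2^{j-1}\le\eta2^J/2$ sign vectors. We can therefore choose from these $\sigma$ at least $(\eta2^J/2)^j$ linearly independent ordered $j$-tuples.

For uniform $b$, linearly independent sign vectors give independent uniform points. So the expected number of such tuples is at most $2^{Jj}\eta^{2j}$. Markov's inequality and a union bound over $v$ show that the probability of a bias is at most $\Lambda(2\eta)^j\le e^{-c_1L^2}$. ∎

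By (6), the sum of $1/N\mathfrak p$ over split primes in $(P,y_0]$ with a given rounded angle is at most $L/\Lambda$. Summing over tuples of such primes whose rounded angles are biased for a given $F$, we get
$$
\sum_{\text{biased}}\frac1{p_1\cdots p_{2J}}\le L^{2J}e^{-c_1L^2}\le e^{-c_2L^2},\qquad c_2=c_1/2 .\tag{11}
$$

We apply this to a measurable function $G:[0,\ell]\to[0,1]$. For $0<\psi<\frac12$, put
$$
F_{h,G}(\psi)=\frac1{\phi_0}\int_0^\ell\phi(\hat\lambda f(\psi)-h-\tau)\,G(\tau)\,d\tau ,
$$
and let $F_{h,G}$ vanish elsewhere. It takes values in $[0,1]$ and has Lipschitz constant $O(\lambda)$. Comparing its discrete mean with its integral and changing variables gives
$$
\bar F_{h,G}=\frac{\ell}{\hat\lambda}\,\varrho(h/\hat\lambda)\,\big(\langle G\rangle+O(1/L)\big).
$$
On the other hand, $\langle Z_nG\rangle=(\phi_0/\ell)\sum_{N\mathfrak a=n}F_{h,G}(\hat\psi(\mathfrak a))$. So if the primes of $n=t_0-h$ are not biased for $F_{h,G}$, then
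$$
|\langle Z_nG\rangle-\mu_n\langle G\rangle|\le\delta\mu_n,\qquad \delta=C_0/L,\tag{12}
$$
with $C_0$ independent of $n$ and $G$. We say that $n$ is *fair to* $G$ when (12) holds.

### 5.3 Few multiplets are unfair

For $T\subset\mathcal S$, put $G_T=\prod_{n\in T}(1-Y_n)$.

**Claim 7.** *There is an integer $C=C(\epsilon)$ such that, outside a negligible set of $t_0$:*

*(a) every $n\in\mathcal S$ is fair to $1$ and to each $Y_{n'}$ with $n'\neq n$;*

*(b) for every $T\subset\mathcal S$, at most $C|T|$ members of $\mathcal S$ are unfair to $G_T$.*

**Proof of (b).** The case $T=\emptyset$ is contained in (a). Call the multiset of rounded angles of a multiplet its *shape*. It is determined by the exponents, splitting types and rounded angles of at most $2L$ primes, so there are $e^{O(L^2)}$ shapes.

The function $G_T$ is determined by $\hat\lambda$ and by the offsets $h$ and shapes of the members of $T$. For $|T|=s\ge1$, these data have at most $e^{C_1sL^2}$ possibilities, with $C_1$ an absolute constant. By (10), we need only consider $Cs\le D$.

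Fix these data, together with $Cs$ distinct offsets $h$. The offsets can be chosen in at most $e^{2LCs}$ ways. If every $t_0-h$ is unfair to $G_T$, then each is divisible by a tuple of primes that is biased for the now fixed function $F_{h,G_T}$.

Different offsets involve different primes, because the offsets differ by less than $P$. The product of all these primes is at most $y_0^{2JD}\le X$. By the Chinese remainder theorem, the number of $t_0$ with given tuples is at most $2X$ divided by this product. Using (11), the number of exceptional $t_0$ is at most
$$
2X\sum_{s\ge1}\exp\big(C_1sL^2+2LCs-c_2CsL^2\big).
$$
This is $o(X)$ if $C>(C_1+1)/c_2$.

**Proof of (a).** Fix $\hat\lambda$ and the offsets of $n$ and $n'$, in $e^{O(L)}$ ways. Fix also the product $Q\le y^{2L}=X^{o(1)}$ of the primes in $(P,y]$ dividing $n'$. By (ii), the shape of $n'$ then has only $e^{O(L^{5/4})}$ possibilities.

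For each of them, $Y_{n'}$ is a fixed function, and the primes above $P$ dividing $n$ are coprime to $Q$. By (11), at most $2Xe^{-c_2L^2}/Q$ values of $t_0$ have $Q\mid n'$ and $n$ unfair to $Y_{n'}$. Summing over all choices, with $\sum1/Q\le\log X$, gives $o(X)$. Fairness to $1$ follows in the same way, with no $n'$. ∎

### 5.4 Removing one multiplet at a time

Fix $t_0$ for which Claim 7 holds. By (9), we may assume $\mu_n\le\delta\le1$. For $0<x\le1/(2C+1)$ and $S\subset\mathcal S$, write $\Pi_S=\prod_{n\in S}(1-xY_n)$. We will show that
$$
\Big|\langle\Pi_{\mathcal S}\rangle-\prod_{n\in\mathcal S}(1-x\mu_n)\Big|\le9\sqrt\delta\sum_{n}\mu_n+\sum_n\langle Z_n-Y_n\rangle .\tag{13}
$$

Let $S$ be nonempty. Choose $T\subset S$ by including each member independently with probability $x$, and write $\mathbb E$ for the average over $T$. By Claim 7(b), the expected number of members of $S$ unfair to $G_T$ is at most $Cx|S|$. Hence some $n\in S$ satisfies
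$$
\mathbb P(n\text{ is unfair to }G_T\mid n\notin T)\le\frac{Cx}{1-x}\le\frac12 .
$$
Fix this $n$, and from now on let $T$ be the random subset of $S'=S\setminus\{n\}$. The variable
$$
A(T)=\langle(Z_n/\mu_n-1)\,G_T\rangle
$$
satisfies $|A|\le\delta$ with probability at least $\frac12$.

Changing the membership of $j\in S'$ changes $A$ by at most
$$
A_j(T)=\langle(Z_n/\mu_n+1)\,Y_j\,G_{T\setminus\{j\}}\rangle\le2\langle Y_j\rangle+\delta\le5\delta ,
$$
where we used Claim 7(a). Moreover,
$$
\sum_jx\,\mathbb E\big[Y_jG_{T\setminus\{j\}}\big]=\sum_jxY_j\prod_{j'\ne j}(1-xY_{j'})\le1,
$$
because the middle expression is the probability of exactly one success in independent trials. The Efron–Stein inequality [17] now gives
$$
\operatorname{Var}A\le x\sum_j\mathbb EA_j^2\le5\delta\,\langle Z_n/\mu_n+1\rangle\le15\delta .
$$
By Chebyshev's inequality, $|\mathbb EA|\le\delta+2\sqrt{15\delta}\le9\sqrt\delta$.

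Since $\mathbb EG_T=\Pi_{S'}$, this says that $\langle Z_n\Pi_{S'}\rangle$ is within $9\sqrt\delta\,\mu_n$ of $\mu_n\langle\Pi_{S'}\rangle$. Therefore
$$
|\langle\Pi_S\rangle-(1-x\mu_n)\langle\Pi_{S'}\rangle|\le9\sqrt\delta\,\mu_n+\langle Z_n-Y_n\rangle .
$$
Induction on $|S|$ proves (13).

Combining (8), (9) and (13) gives, for all small $x>0$,
$$
\frac1X\int_X^{2X}\prod_{E\in\mathcal E_*}\big(1-x\phi(E-t)\big)\,dt\longrightarrow e^{-x\rho_*\phi_0}.
$$
The left side is analytic in $x$ and bounded by one on the disc $|x-1|<1$. By Vitali's theorem, the convergence extends to $x=1$. Thus the Laplace functionals of $\mathcal E_*-t$ converge to those of the Poisson process, which proves Claim 5. ∎

## 6 Spacing distributions

We now prove Results 1 and 2, starting from the model levels with $\psi\in I_\kappa$. By Claim 2, we may remove the multiplets that are neither sparse nor dense.

The levels of multiplet $n$ lie in $[n,n+C_\kappa\lambda]$ for a constant $C_\kappa$. We also remove every multiplet within $C_\kappa\lambda$ of a different dense multiplet. By Claim 4(a), the number of ideals removed in this step is at most
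$$
\frac1{\lambda M}\sum_{0<|h|\le C_\kappa\lambda}\ \sum_{n,\,n+h\ \mathrm{typical}}R(n)R(n+h)\ll\frac XM .
$$
What remains is the sparse sequence, less a negligible set, interrupted by blocks that each consist of one dense multiplet. The number of blocks is negligible, since each has $R\ge2^{L-L^{2/3}}$. We may therefore treat the two kinds of levels separately.

**Dense levels.** These form a fraction $1-\vartheta+o(1)$ of the total. Up to a negligible set, dense multiplets make up a union of regular types. By (4) and Claim 3(a), the $m$ spacings following a dense level are
$$
\frac{\tilde g^2f'(\psi)}{nR(n)}\,(\xi_1,\dots,\xi_m),\tag{14}
$$
where the $\xi_j$ converge in distribution to independent unit exponentials. The prefactor is of order $\lambda/R(n)\le1/M$.

**Sparse levels.** These form a fraction $\vartheta+o(1)$, and we may assume $\vartheta>0$. By Claim 5, the number of levels of $\mathcal E_*$ in $[t,t+1]$ converges in distribution to a Poisson variable. Its mean converges to the mean $\rho_*$ of that variable, so it is uniformly integrable.

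Take a bounded continuous function of the next $m$ spacings, sum it over the levels in $[t,t+1]$, and average over $t$. Uniform integrability lets us pass to the limit. It follows that the spacings after a sparse level converge to independent exponentials of rate $\rho_*$.

In both cases the common scale cancels from the ratios, which gives Result 1 for the model levels. On the scale $1/\rho$, dense spacings tend to zero and sparse ones are exponential with rate $\vartheta(1-4\kappa)$. This gives (3) as $\kappa\to0$, and the joint statement when $\vartheta=1$. For fixed $\tilde g$, all typical multiplets are dense, and Result 2(a) follows from (14) and Claim 2.

Finally, we return to the true levels using Claim 1. The displacement $\lambda X^{-1/5}$ is much smaller than both spacing scales, $\lambda/R(n)$ and $1$. The unassigned levels change the distributions by $O(m\kappa)+o(1)$. Letting $\kappa\to0$ completes the proofs. ∎

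## 7 Discussion

The departure from Poisson statistics observed at weak coupling in [10] turns out to be a matter of scale. At fixed coupling, the unfolded spacing distribution collapses to a peak at zero. Inside this peak lies a Poisson process, with spacings of order $\tilde g^2/(XR)$. Spacing ratios detect it without any unfolding, and their law does not change as the multiplets broaden and merge. Peaks at zero spacing in superpositions of independent spectra were discussed by Makino and Tasaki [18]. Here the independence is proved, and the weight of the peak is explicit.

The relevant parameter is $\tilde g^2/E$, whereas the classical dynamics depends only on $E/\tilde g$. This agrees qualitatively with [10]. The exponential histogram for $\tilde g=300$ and $E\approx125\tilde g$ has $\tilde g^2/E\approx2.4$, while the free-rotor-like one for $\tilde g=2$ has $\tilde g^2/E\ll1$. Our errors decay only like negative powers of $\log\log X$, so we claim no quantitative comparison.

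Several questions remain open. At fixed coupling, the Poisson law holds below the mean spacing, so it is not the Berry–Tabor conjecture in its original form. At the mean spacing, it holds in a joint limit of large energy and coupling. The upper bound in (2) is used in (10), to keep the product of the sampling primes below $X$. Reaching the rest of the regular regime $E\gg\tilde g$ will need another source of independence. We have not treated the twisted boundary conditions of [10], and the Wigner-Dyson regime is beyond these methods.

## Appendix A: Correlations of free-rotor degeneracies

We prove Claim 4 by a classical method for shifted sums that goes back to Estermann [19], keeping track of divisibility conditions. Let $\mathfrak c_r(h)$ be the Ramanujan sum, and put
$$
\mathfrak S(h)=\sum_{3\nmid r}\frac{\mathfrak c_r(h)}{r^2}=\frac9{8\zeta(2)}\sum_{j\mid h,\ 3\nmid j}\frac1j .
$$
This is bounded below and has mean value one over the multiples of 3.

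Let $v$ be a fixed smooth function with compact support in $(0,\infty)$. Let $a,b\ge1$ be coprime, let $h\neq0$, and suppose $a,b,|h|\le Y^{1/100}$. Assume that $b\equiv a-h\equiv1\pmod3$. Assume also that every prime $p\neq3$ dividing $ab$ is $1$ modulo 3 and does not divide $h$. We will show that
$$
\sum_{\substack{am-bn=h\\3\nmid m}}R(m)R(n)\,v\Big(\frac{am}Y\Big)=\frac{4c_0^2\,\mathfrak S(h)}{3ab}\prod_{\substack{p\mid ab\\p\ne3}}\frac p{p+1}\;Y\!\int v+O(Y^{4/5}).\tag{15}
$$

**(a) Arithmetic progressions.** Let $3\nmid q$, and let $F$ be a dilate of a function with bounded derivatives supported in a fixed compact subset of $(0,\infty)$. Then
$$
\sum_{m\equiv c\ (q)}R(m)F(m)=\frac{c_0}q\sum_{r\mid q}\frac{\chi(r)\mathfrak c_r(c)}r\int F+O\big(q^{1/2+o(1)}(c,q)^{1/2}\big).\tag{16}
$$
To see this, detect the congruence by the characters $e^{2\pi is(m-c)/r}$ with $r\mid q$ and $(s,r)=1$. Write the sum over $m$ as one sixth of a sum over $k\in\mathbb Z[\omega]$, and apply Poisson summation modulo $r$.

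Index the dual lattice by $\xi\in\mathbb Z[\omega]$. On completing the square, the Gauss sum at frequency $\xi$ is $\chi(r)\,r\exp(-2\pi i\,\overline{3s}\,|\xi|^2/r)$, where the bar denotes the inverse modulo $r$. The frequency $\xi=0$ gives the main term.

For $\xi\ne0$, the sum over $s$ is a Kloosterman sum, which is $O(r^{1/2+o(1)}(c,r)^{1/2})$ by Weil's bound [15, Ch. 11]. The absolute values of the Fourier transform of $F(|k|^2)$ at the nonzero dual points, scaled by $1/r$, sum to $O(r^2)$. The error is therefore $\ll q^{-1}\sum_{r\mid q}r^{3/2+o(1)}(c,r)^{1/2}$, as claimed.

**(b) Proof of (15).** Only $m\equiv1\pmod3$ contribute, and then $n\equiv1\pmod 3$. Choose a smooth $U$ with $U(x)+U(1/x)=1$ and $U(x)=0$ for $x\ge2$. Pairing complementary divisors gives
$$
R(n)=2\sum_{j\mid n}\chi(j)\,U(j/\sqrt n).
$$
The sum over $m$ now runs over the progression $am\equiv h\pmod{bj}$, where $j\ll\sqrt{Y/b}$ and $(j,3a)=1$.

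Apply (16), and remove the multiples of 3 using $R(3m)=R(m)$. This multiplies the main term by $2/3$. The errors add up to $O(Y^{3/4+o(1)}|h|^{1/2})$, and the main term is
$$
\frac{4c_0}{3ab}\int v(x/Y)\sum_{(j,a)=1}\frac{\chi(j)}j\sum_{r\mid bj}\frac{\chi(r)\mathfrak c_r(h)}r\,U\Big(j\sqrt{\tfrac b{x-h}}\Big)\,dx .
$$
Write $j=r_1j'$ with $r_1=r/(r,b)$. Since $c_0=\sum\chi(j)/j$, partial summation evaluates the sum over $j'$ as
$$
c_0\prod_{p\mid a}\Big(1-\frac{\chi(p)}p\Big)+O\big(Y^{o(1)}\min(1,r_1\sqrt{b/Y})\big).
$$
As $|\mathfrak c_r(h)|\le|h|$, these errors contribute $O(|h|Y^{1/2+o(1)})$.

What remains is the series $\sum_{(r,3a)=1}\mathfrak c_r(h)/(rr_1)$. Together with the product over $p\mid a$, it has Euler factor $1-1/p$ at each $p\mid ab$ other than 3, where $\mathfrak S(h)$ has $1-1/p^2$. The other factors agree. This proves (15).

**(c) Proof of Claim 4(a).** Let $3^\gamma$ and $3^{\gamma'}$ exactly divide the two norms, with $\gamma'\le\gamma\le L^{1/4}$ by symmetry and (ii). Divide the equation by $3^{\gamma'}$. Either there are no solutions, or (15) applies with $a=3^{\gamma-\gamma'}$, $b=1$ and $Y=X/3^{\gamma'}$. The resulting bounds $O(3^{-\gamma}\mathfrak S(h)X)$ are summable over $\gamma$ and $\gamma'$.

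**(d) Proof of Claim 4(b).** It suffices to treat the norms exactly divisible by a fixed power $3^\gamma$, since the powers beyond $3^{\gamma_0}$ contribute $O(3^{-\gamma_0})$ in mean. By the argument of Claim 2, the normalized sum restricted to this class has mean $\frac23\vartheta c_03^{-\gamma}+o(1)$.

In its second moment, the diagonal terms contribute $O(1/M)$ because the multiplets are sparse. The other terms come from pairs of ideals prime to 3 whose norms are near $Y=X/3^\gamma$ and differ by a nonzero multiple $h$ of 3, with $3^\gamma|h|<H$.

Weight these pairs by a smooth $v\ge1_{[1,2]}$. Prescribing prime ideal factors of the two ideals in $(P,y]$ leads to (15), with $a$ and $b$ the norms of the prescribed factors. There are no pairs unless $(a,b)=1$, because $|h|<P$. It follows that the joint factorial moment of order $(i,j)$ of the two values of $w$ is
$$
L_1^{i+j}+O(L^{i+j}/P),
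$$
uniformly in $h$. After centering and scaling, the two values are thus asymptotically independent standard normals.

A sparse multiplet has $w\le\log_2\lambda$. So the number of sparse pairs is at most
$$
(\vartheta^2+o(1))\,\tfrac43c_0^2\,\mathfrak S(h)\,Y\!\int v .
$$
Finally,
$$
\frac1{H^2}\sum_{\substack{3\mid h\\ 0<3^\gamma|h|<H}}(H-3^\gamma|h|)\,\mathfrak S(h)\to3^{-\gamma-1}.
$$
Letting $\int v\to1$, the second moment is at most $\frac49\vartheta^2c_0^29^{-\gamma}+o(1)$, which is the square of the mean. The variance therefore tends to zero. ∎

## References

1. M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977).
2. O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).
3. P. Sarnak, *Values at integers of binary quadratic forms*, CMS Conf. Proc. **21**, 181 (1997).
4. A. Eskin, G. Margulis and S. Mozes, Ann. Math. **161**, 679 (2005).
5. J. Marklof, Ann. Math. **158**, 419 (2003).
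6. W. Kim, J. Marklof and M. Welsh, *Values of ternary quadratic forms at integers and the Berry-Tabor conjecture for 3-tori*, arXiv:2601.03209.
7. C. Lutsko, *Poissonian pair correlation for the three-particle Sutherland model*, arXiv:2609.03112.
8. P. Major, Probab. Theory Relat. Fields **92**, 423 (1992), developing a model of Ya. G. Sinai.
9. P. Kurlberg and S. Lester, *Poisson spacing statistics for lattice points on circles*, arXiv:2112.08522.
10. G. S. Krishnaswami and H. Senapati, *Quantum three-rotor problem in the identity representation*, arXiv:2407.15482.
11. J. Feldman, H. Knörrer and E. Trubowitz, Invent. Math. **100**, 259 (1990).
12. T. Tao, Forum Math. Pi **4**, e8 (2016).
13. V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).
14. T. Mitsui, *Generalized prime number theorem*, Japan. J. Math. **26**, 1 (1956).
15. H. Iwaniec and E. Kowalski, *Analytic Number Theory* (AMS, 2004).
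16. A. M. Odlyzko, J. Combin. Theory A **47**, 124 (1988).
17. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Theorem 3.1.
18. H. Makino and S. Tasaki, arXiv:nlin/0303044.
19. T. Estermann, Proc. London Math. Soc. (2) **34**, 280 (1932).
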